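\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mcc}{\mathcal{M}}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rate}{Rate}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Betti numbers of arbitrary monoidal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hochster formula for the graded Betti numbers of the toric
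face ring of every monoidal complex, embedded or not. It uses
simplicial posets, and it corrects and extends the formula stated by
Bruns, Koch and R\"omer for fans. Simplicial complexes on the set of
generators cannot replace the posets: with only $22$ generators the
Betti numbers can jump in any prescribed characteristic. We also bound
the Betti numbers and the rate of a toric face ring in terms of its
faces, and deduce R\"omer's conjecture on the Koszul property.
\end{abstract}

\maketitle

\section{Introduction}

Many homological invariants of combinatorially defined rings can be
read off from the topology of cell complexes. The model for such
results is Hochster's formula \cite{Ho} for the Betti numbers of a
Stanley-Reisner ring. For affine monoid algebras the same role is
played by squarefree divisor complexes; see Campillo-Mariju\'an
\cite{CM}, Bruns-Herzog \cite{BH} and Miller-Sturmfels \cite{MS}.

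Toric face rings, which go back to Stanley \cite{St}, contain both
classes of rings. They arise from monoidal complexes, that is, from
affine monoids glued along faces. Such a complex need not come from a
fan in a vector space. Results on local cohomology \cite{BBR} and, for
normal monoids, on the dualizing complex \cite{OY} are available
without an embedding. The situation for Betti numbers has been
different. Bruns, Koch and R\"omer \cite[Theorem 4.5]{BKR} stated a
formula for complexes supported on fans, in terms of a pair of
simplicial complexes on the set of generators. They showed that it
fails for a M\"obius strip, and doubted that a generalization to all
monoidal complexes exists.

In this paper we prove a formula for all monoidal complexes (Theorem
\ref{main}). It needs no embedding, no positive grading and no
cancellation property. The squarefree divisor complex is replaced by a
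simplicial poset which records the cofactor of each divisor. Once this
is done, the usual computation with the Koszul complex goes through.
The change is needed already for fans: Example \ref{prism} shows that
\cite[Theorem 4.5]{BKR} is not correct as stated.

One would prefer a general formula with simplicial complexes on the
set of generators, perhaps with another grading or with several
summands. We show that there is none. For every prime $p$ we construct
a standard graded toric face ring with $22$ generators whose third
Betti number is larger in characteristic $p$ than in characteristic
$0$ (Theorem \ref{torsion}). For fans with a given number of
generators only finitely many primes can behave in this way. What does
hold in general is an upper bound that combines the two classical
formulas (Corollary \ref{bound}). It comes from a resolution of the
toric face ring by Stanley-Reisner rings.

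A multiplicative version of this resolution controls the Betti numbers
of the residue field, which were studied for fans by Nguyen \cite{Ng}.
It gives a bound for the rate of a toric face ring (Theorem
\ref{rate}). The first case of the bound is R\"omer's conjecture,
recorded in \cite{Ng}: a toric face ring is Koszul if its monoid
algebras are Koszul and the monomial part of its ideal is quadratic.
Our terminology for cones and monoids is that of \cite{BG}.

\section{Monoidal complexes and their gradings}

We work in the setting of \cite[Section 2]{BKR}. A \emph{conical
complex} $\Sigma$ is a finite collection of cones, each in its own
vector space, that is closed under taking faces and is glued by linear
isomorphisms so that any two cones meet in a common face. A
\emph{monoidal complex} $\Mcc$ on $\Sigma$ assigns to each
$c\in\Sigma$ an affine monoid $M_c$ generating the cone $c$, such that
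$M_d=M_c\cap d$ for each face $d$ of $c$. Let $|\Mcc|$ be the union of
the $M_c$. A family of elements of $|\Mcc|$ is \emph{compatible} if it
lies in a single $M_c$, and then its sum is defined. Since cones meet
in faces,
\begin{equation}\label{face}
a+b\in M_c\quad\Longrightarrow\quad a,b\in M_c .
\end{equation}
Hence $|\Mcc|\cup\{\infty\}$ becomes a commutative monoid if all
undefined sums are set equal to $\infty$.

Let $K$ be a field or $\Z$. The \emph{toric face ring} $K[\Mcc]$ has
the $K$-basis $t^a$, $a\in|\Mcc|$, and the multiplication
$t^at^b=t^{a+b}$, where $t^\infty=0$. We fix a finite family
$(a_e)_{e\in E}$ of nonzero elements of $|\Mcc|$ that contains a
system of generators of each $M_c$. Then $K[\Mcc]$ is a quotient of
$S=K[X_e:e\in E]$ via $X_e\mapsto t^{a_e}$, and $K[M_c]$ is a quotient
of $S_c=K[X_e:a_e\in M_c]$. We put $\mm=(X_e:e\in E)$, identify $K$
with $S/\mm$, and write $X^F=\prod_{e\in F}X_e$ for $F\subseteq E$.

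All cones are assumed to be pointed. Nothing is lost by this, since
otherwise $\mm K[\Mcc]$ contains a unit and $\Tor^S(K[\Mcc],K)=0$. We
call $\Mcc$ \emph{standard graded} if the $a_e$ are distinct and
$K[\Mcc]$ has a grading in which all $t^{a_e}$ have degree $1$.

Let $\pi\colon\N^E\to|\Mcc|\cup\{\infty\}$ be the homomorphism defined
by the $a_e$. Let $H$ be the quotient of $\N^E$ by the congruence
generated by the pairs $(u,v)$ with $\pi(u)=\pi(v)\neq\infty$. This is
the monoid $H_\Mcc$ of \cite[Section 4]{BKR}. We give $X^u$ the degree
$\overline u\in H$, and denote the degree of $X^F$ by $\overline F$.

\begin{lem}\label{universal}\
\begin{enumerate}
\item The set $|\Mcc|$ is naturally a subset of $H$, and its
complement is an ideal of $H$. The ring $K[\Mcc]$ is $H$-graded, with
$K[\Mcc]_h=Kt^h$ for $h\in|\Mcc|$ and $K[\Mcc]_h=0$ otherwise.
\item A map from $|\Mcc|$ to a commutative monoid that is a
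homomorphism on each $M_c$ extends uniquely to a homomorphism on $H$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi$ factors through $H$, and every $a\in|\Mcc|$ has exactly
one preimage in $H$. The remaining elements form the preimage of
$\infty$, which is an ideal. This gives (i). A map as in (ii) defines
a homomorphism on $\N^E$ by its values at the $a_e$, and this
homomorphism respects the generating pairs of the congruence.
\end{proof}

Thus $H$ does not depend on the generators, and it is the finest
grading of $K[\Mcc]$ in which all $t^a$ are homogeneous. The Koszul
complex of $K[\Mcc]$ with respect to the $X_e$ is $H$-graded, and so
is its homology $\Tor^S(K[\Mcc],K)$. For a field $K$ we set
$$
\beta_{i,h}=\dim_K\Tor_i^S(K[\Mcc],K)_h,\qquad
\beta_i=\sum_{h\in H}\beta_{i,h}.
$$
The $\beta_i$ are the Betti numbers of $K[\Mcc]_\mm$ over $S_\mm$. If
$h+g=h$ implies $g=0$ in $H$, then the $\beta_{i,h}$ count the shifts
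in the minimal $H$-graded resolution constructed in \cite{BKR}. We do
not impose this condition, and it can fail.

\begin{ex}
Glue three quadrangular cones to a cylinder along the faces generated
by $x_i,y_i$, $i=1,2,3$, where the three monoids are defined by
$$
x_1y_2=x_2y_1,\qquad x_2y_3=x_3y_2,\qquad x_3y_1^2=x_1y_3 .
$$
The product of these relations shows that $h+\deg y_1=h$ for
$h=\deg x_1x_2x_3y_1y_2y_3$. In particular, there is no $\Z$-grading
in which all six generators are homogeneous of positive degree.
\end{ex}

\section{Betti numbers and divisor posets}

For $h\in H$ we define the \emph{squarefree divisor poset}
$$
D_h=\{(g,F): g\in H,\ F\subseteq E,\ g+\overline F=h\},
$$
where $(g',F')\le(g,F)$ if $F'\subseteq F$ and
$g'=g+\overline{F\setminus F'}$. It has the least element
$(h,\emptyset)$, and the interval below $(g,F)$ is the Boolean lattice
on $F$. So $D_h$ is a simplicial poset, possibly infinite. We identify
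it with the regular cell complex whose face poset it is (see
\cite{Bj}). The cell $(g,F)$ is a simplex of dimension $|F|-1$, and
$(h,\emptyset)$ is the empty cell.

Concretely, one takes a simplex on $\supp u$ for each monomial $X^u$
of degree $h$. The simplices of $X^u$ and $X^v$ are glued along
$F\subseteq\supp u\cap\supp v$ if and only if the cofactors $X^u/X^F$
and $X^v/X^F$ have the same degree. By Lemma \ref{universal},
$$
Z_h=\{(g,F)\in D_h: g\notin|\Mcc|\}
$$
is a subcomplex of $D_h$. It is void if $h\in|\Mcc|$, and otherwise it
contains at least the empty cell. We write $\widetilde H(D_h,Z_h;K)$
for the homology of the quotient of the augmented cellular chain
complexes.

\begin{thm}\label{main}
For every monoidal complex $\Mcc$, every system of generators, and all
$h\in H$ and $i\ge0$ one has
$$
\Tor_i^S(K[\Mcc],K)_h\cong\widetilde H_{i-1}(D_h,Z_h;K).
$$
\end{thm}

\begin{proof}
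Order $E$ totally. This orients all cells, and for
$F=\{e_1<\dots<e_i\}$ the cellular boundary is
\begin{equation}\label{boundary}
\partial(g,F)=\sum_{k=1}^i(-1)^{k-1}
\bigl(g+a_{e_k},F\setminus\{e_k\}\bigr).
\end{equation}
The Koszul complex is free over $K[\Mcc]$ on the elements
$\epsilon_F=\epsilon_{e_1}\wedge\dots\wedge\epsilon_{e_i}$ of degree
$\overline F$. By Lemma \ref{universal} its component of degree $h$
has the $K$-basis $t^g\epsilon_F$, $(g,F)\in D_h\setminus Z_h$. The
differential sends $t^g\epsilon_F$ to
$\sum_k(-1)^{k-1}t^gt^{a_{e_k}}\epsilon_{F\setminus\{e_k\}}$. The
$k$th term vanishes exactly when the $k$th cell in \eqref{boundary}
belongs to $Z_h$. Hence $t^g\epsilon_F\mapsto(g,F)$ is an isomorphism
onto the relative chain complex, and it lowers the homological degree
by $1$.
\end{proof}

This is the computation of \cite{BH} and \cite{BKR}, except that $g$
is retained. The map $(g,F)\mapsto F$ takes $D_h$ and $Z_h$ onto
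simplicial complexes $\Delta_h$ and $\Delta_{h,\Mcc}$ on $E$, and
these are the complexes used in \cite{BKR}. Their formula is recovered
under a cancellation hypothesis.

\begin{cor}\label{simplicial}
Suppose that $g+f=g'+f$ implies $g=g'$ whenever $g\in|\Mcc|$ and
$g',f\in H$. Then
$$
\Tor_i^S(K[\Mcc],K)_h\cong
\widetilde H_{i-1}(\Delta_h,\Delta_{h,\Mcc};K).
$$
The hypothesis holds if $\Mcc$ consists of faces of a single affine
monoid $M$, in particular for affine monoid algebras and for
Stanley-Reisner rings.
\end{cor}

\begin{proof}
The map $(g,F)\mapsto F$ commutes with the boundary. By hypothesis it
maps $D_h\setminus Z_h$ bijectively onto
$\Delta_h\setminus\Delta_{h,\Mcc}$. In the situation of the last
statement, $g$ and $g'$ have the same image under $H\to M$, and this
image lies in a face $M_c$ of $M$. So all generators occurring in a
monomial of degree $g'$ belong to $M_c$, and $g'=g$.
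\end{proof}

\begin{ex}
The M\"obius strip of \cite[Example 4.6]{BKR} consists of three
squares with the relations $xz=uw$, $yw=vz$ and $xv=uy$. Let
$h=\deg uwy$. Then $D_h$ is the triangle $uwy$ with the triangles
$uvz$, $vwx$ and $xyz$ attached at $u$, $w$ and $y$, respectively.
There are no further identifications, so $D_h$ is contractible. The
complex $Z_h$ consists of the empty cell. Thus $\beta_{1,h}=1$ and
$\beta_{i,h}=0$ for $i\ne1$, as found in \cite{BKR} by direct
computation.
\end{ex}

According to \cite[Lemma 4.4]{BKR}, the hypothesis of Corollary
\ref{simplicial} would hold for all fans. However, of two monomials
with the same $\Z^d$-degree one may vanish in $K[\Mcc]$ while the
other does not. This affects both part (i) of that lemma and
\cite[Theorem 4.5]{BKR}.

\begin{ex}\label{prism}
Let $x_1,x_2,x_3,v$ be a basis of $\Z^4$, and set $y_i=x_i+v$.
Consider the fan whose maximal cones and monoids are generated by
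$$
\{x_1,y_1,x_2,y_2\},\qquad\{x_2,y_2,x_3,y_3\},\qquad\{x_1,y_3\}.
$$
A cross-section consists of two squares of a triangular prism and a
diagonal of the third square. We pass to multiplicative notation and
let $h=\deg x_1y_2x_3$. The monomials of degree $h$ are
$$
x_1x_2y_3,\qquad x_1y_2x_3,\qquad y_1x_2x_3 .
$$
In $D_h$ the middle triangle is glued to the others at $x_1$ and
$x_3$. The outer triangles are not glued at $x_2$, because
$x_1y_3\neq0$ and $y_1x_3=0$ in $K[\Mcc]$. So $D_h$ is contractible.
The complex $Z_h$ consists of the two vertices with the cofactors
$x_1x_3$ and $y_1x_3$. Therefore $\beta_{2,h}=1$.

In $\Delta_h$ the three triangles close up to a ring, which is
homotopy equivalent to a circle, and $\Delta_{h,\Mcc}$ consists of the
two points $y_2$ and $x_2$. Hence
$\widetilde H_1(\Delta_h,\Delta_{h,\Mcc};K)=K^2$.
\end{ex}

\begin{rem}\label{fans}
For a fan in $\R^d$ with $M_c\subseteq\Z^d$, the homomorphism
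$H\to\Z^d$ is injective on $|\Mcc|$. So a cell $(g,F)$ of
$D_h\setminus Z_h$ is still determined by $F$. The chain complexes in
Theorem \ref{main} then have rank at most $2^{|E|}$, and their
matrices have entries $0,\pm1$. Consequently, for each $n$ there is a
finite set of primes outside of which all such complexes with $n$
generators have the same Betti numbers as in characteristic $0$.
\end{rem}

\section{Toric face rings and torsion}

Without an embedding the conclusion of Remark \ref{fans} fails, and
every prime occurs.

\begin{thm}\label{torsion}
For every $N\ge2$ there is a standard graded monoidal complex $\Mcc$
with $22$ generators such that $\Z/(2^N-2)$ is a direct summand of
$\Tor_3^S(\Z[\Mcc],\Z)$.
\end{thm}

The construction has two ingredients. A monoid $M$ with six generators
supplies $N+1$ independent syzygies. Sixteen further generators are
glued around $M$ so that the resulting classes $g_0,\dots,g_N$ satisfy
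$g_m=2g_{m+1}$ and $g_0=2g_N$.

In this section monoids are written multiplicatively. In the free
abelian group on $\lambda,\xi,\eta,\zeta$ let $M$ be generated by
$$
x_0=\xi,\quad x_1=\lambda\xi,\quad x_2=\eta,\quad x_3=\lambda\eta,
\quad y=\zeta\eta^N,\quad z=\zeta\xi^N,
$$
and set $A=\Z[M]$. All six generators have degree $1$ if
$\lambda,\xi,\eta,\zeta$ are given the degrees $0,1,1,1-N$. The
\emph{weight} of a Laurent monomial is its exponent vector with
respect to $(\xi,\eta,\zeta)$. Let $\omega=(N,N,1)$ and
$b=\xi^N\eta^N\zeta$. The elements of $M$ of weight $\omega$ are
$b\lambda^m$, $0\le m\le N$. Each has exactly two factorizations:
\begin{equation}\label{two}
b\lambda^m=yx_0^{N-m}x_1^m=zx_2^{N-m}x_3^m .
\end{equation}

\begin{lem}\label{transfer}
Let $J\subset\Z$ be finite and
$L=\sum_{j\in J}A\lambda^j\subset\Z[\gp(M)]$. In weight $\omega$ the
Koszul homology $H_q(x_0,\dots,x_3,y,z;L)$ vanishes for $q\ne1$ and is
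isomorphic to $L_\omega$ for $q=1$. The isomorphism is natural for
maps between such modules given by multiplication by a power of
$\lambda$.
\end{lem}

\begin{proof}
The Koszul complex is graded by $\gp(M)$. Let $a\in\gp(M)$ have weight
$\omega$. If $a\notin L$, then the component of degree $a$ is zero.
Otherwise it is, up to a shift by $1$, the augmented chain complex of
the simplicial complex generated by the supports of the factorizations
of those $a\lambda^{-j}$, $j\in J$, that lie in $M$. By \eqref{two}
this complex is the disjoint union of a cone with apex $y$ and a cone
with apex $z$. Its reduced homology is therefore $\Z$, generated by
the Koszul cycle $(a/y)\epsilon_y-(a/z)\epsilon_z$. Sending $a$ to
this cycle gives the natural isomorphism.
\end{proof}

Now we construct $\Mcc$. Let $E'$ consist of the sixteen symbols $w_i$
for $0\le i\le3$ and $u_{ij},v_{ij}$ for $0\le i<j\le3$. Put
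$$
F_{ij}=F_{ji}=\{u_{ij},v_{ij}\},\qquad
U_i=\{w_i\}\cup\bigcup_{j\ne i}F_{ij}.
$$
Then $|U_i|=7$ and $U_i\cap U_j=F_{ij}$. We divide each $U_i$ into
\emph{blocks}. For $i=1,2,3$ there are two blocks: the three symbols
$v$ in $U_i$, and the rest. The blocks of $U_0$ are
$$
\{w_0,u_{01},u_{03}\},\qquad\{v_{01},u_{02}\},\qquad
\{v_{02},v_{03}\}.
$$
A two-element subset of $U_i$ is \emph{split} if it meets two blocks.
Note that $F_{ij}$ is split in both $U_i$ and $U_j$. Finally let
$k_{13}=1$, $k_{23}=N$, and $k_{ij}=0$ for the other pairs $i<j$. We
define sets $T\subset E'$ and monoids $M_T\supset M$ of two types.
\begin{enumerate}
\item[(a)] For each $i$ and each split pair $F\subset U_i$ other than
the $F_{ij}$, let $T=U_i\setminus F$ and $M_T=M\times\N^T$.
\item[(b)] For $i<j$ let $T$ be the union of the two disjoint
\emph{halves} $U_i\setminus F_{ij}$ and $U_j\setminus F_{ij}$. Let
$M_T$ be the image of $M\times\N^T$ in the quotient of
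$\gp(M)\times\Z^T$ by the relation
\begin{equation}\label{twist}
X^{U_i\setminus F_{ij}}=\lambda^{k_{ij}}X^{U_j\setminus F_{ij}} .
\end{equation}
\end{enumerate}
The quotient group in (b) is torsion-free, and \eqref{twist} is
homogeneous if all symbols have degree $1$. So all $M_T$ are affine
monoids generated in degree $1$.

A set $T$ that is not built from $U_i$ meets $U_i$ in at most four
elements. Hence:
\begin{enumerate}
\item[$(*)$] A subset of $U_i$ with at least five elements lies in
some $T$ if and only if it is the complement in $U_i$ of a split pair.
In this case $T$ is unique.
\end{enumerate}
Suppose that $T$ has type (b) and that $V\subset T$ contains neither
half. We can assign positive numbers to the elements of $T\setminus V$
so that the two halves have the same sum. Extended by zero on $M$ and
$V$, this is a support form of $M_T$. Thus $M$ and $V$ generate a face
of $M_T$. The face is $M\times\N^V$, since \eqref{twist} involves
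symbols outside $V$. For type (a) the same holds for every $V\subseteq
T$. By $(*)$ this applies to $V=T\cap T'$ whenever $T\neq T'$.

We glue $M_T$ and $M_{T'}$ along the common face
$M\times\N^{T\cap T'}$. These identifications are transitive, so the
$M_T$ and their faces form a standard graded monoidal complex $\Mcc$
with $6+16$ generators. A monomial in the generators is nonzero in
$\Z[\Mcc]$ if and only if its symbols from $E'$ lie in some $T$.

\begin{proof}[Proof of Theorem \ref{torsion}]
We use two gradings of $\Z[\Mcc]$. The first is the weight, where the
symbols have weight $0$. The second takes values in the quotient of
$\N^{E'}$ by the relations \eqref{twist} with $\lambda$ omitted, and
gives $M$ the degree $0$. In the second grading the four monomials
$X^{U_i}$ have the same degree $h'$. No other monomial in the symbols
has this degree, because the only halves contained in $U_i$ are the
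sets $U_i\setminus F_{ij}$.

Let $\Cc$ be the component of degree $h'$ of the Koszul complex of
$\Z[\Mcc]$ with respect to the sixteen symbols. It is a complex of
$A$-modules with
$$
\Cc_q=\bigoplus_{F\subseteq E',\ |F|=q}L_F\,\epsilon_F,\qquad
L_F=\sum_{i:\ F\subseteq U_i}A\,X^{U_i\setminus F}\subset\Z[\Mcc].
$$
By $(*)$ we have $L_F=0$ if $|F|\le1$ or if $F$ is a pair that is not
split, and $L_F\ne0$ for split pairs. By \eqref{twist},
$L_{F_{ij}}\cong A+A\lambda^{k_{ij}}$. Every other $F$ with $|F|\ge2$
lies in at most one $U_i$, so that $L_F$ is $0$ or isomorphic to $A$.
Under these identifications the nonzero components of the differential
are multiplications by powers of $\lambda$, up to sign.

The component of degree $(\omega,h')$ of the Koszul complex on all
$22$ generators is the weight $\omega$ part of the total complex of
the Koszul complex of $\Cc$ with respect to $x_0,\dots,x_3,y,z$. By
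Lemma \ref{transfer} the spectral sequence of this double complex
collapses, and
$$
\Tor_{q+1}^S(\Z[\Mcc],\Z)_{(\omega,h')}\cong H_q(\Cc_\omega).
$$
As $\Cc_1=0$, the cokernel $G$ of $(\Cc_3)_\omega\to(\Cc_2)_\omega$ is
a direct summand of $\Tor_3^S(\Z[\Mcc],\Z)$.

It remains to compute $G$. The group $(\Cc_2)_\omega$ is generated by
the elements
$$
[e,e']_{i,m}=b\lambda^mX^{U_i\setminus\{e,e'\}}\,
\epsilon_e\wedge\epsilon_{e'},\qquad e,e'\in U_i,\quad 0\le m\le N .
$$
They are alternating in $e,e'$ and vanish if $e,e'$ lie in the same
block. The only further relations come from \eqref{twist}:
\begin{equation}\label{glue}
[u_{ij},v_{ij}]_{i,m}=[u_{ij},v_{ij}]_{j,m+k_{ij}},\qquad
i<j,\quad 0\le m\le N-k_{ij}.
\end{equation}
The boundaries impose the relations
$[e,e'']_{i,m}=[e,e']_{i,m}+[e',e'']_{i,m}$.

Disregard \eqref{glue} for a moment, and fix $i$ and $m$. Then we
obtain the group of integral combinations of the blocks of $U_i$ with
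coefficient sum $0$, where $[e,e']_{i,m}$ is the block of $e'$ minus
the block of $e$. For $i=1,2,3$ this group is free on one element
$g_{i,m}$, the common value of all $[u,v]_{i,m}$. For $i=0$ it is
generated by the three elements $[u_{0j},v_{0j}]_{0,m}$ with the
single relation
$$
[u_{03},v_{03}]_{0,m}=[u_{01},v_{01}]_{0,m}+[u_{02},v_{02}]_{0,m}.
$$
Now impose \eqref{glue}. The pairs $01$, $02$, $03$ eliminate the
generators with $i=0$ and leave $g_{3,m}=g_{1,m}+g_{2,m}$. The pair
$12$ gives $g_{1,m}=g_{2,m}$. Call this element $g_m$, so that
$g_{3,m}=2g_m$. The pairs $13$ and $23$ give
$$
g_m=2g_{m+1}\quad(0\le m<N),\qquad g_0=2g_N .
$$
Thus $G$ is generated by $g_N$, with the single relation
$2^Ng_N=2g_N$.
\end{proof}

\begin{cor}\label{impossible}
For every prime $p$ there is a standard graded monoidal complex with
$22$ generators for which $\beta_3$ is larger in characteristic $p$
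than in characteristic $0$. Hence there is no formula
$$
\beta_3=\sum_\nu\dim_K\widetilde H_{i_\nu}(\Gamma_\nu,\Gamma'_\nu;K)
$$
for all monoidal complexes and all fields in which the pairs of
simplicial complexes $(\Gamma_\nu,\Gamma'_\nu)$ and the indices
$i_\nu$ are independent of $K$, and the number of vertices of each
$\Gamma_\nu$ is bounded in terms of $|E|$.
\end{cor}

\begin{proof}
Take $N=p$. Then $p$ divides $2^N-2$, and the first claim follows from
the universal coefficient theorem for the Koszul complex of
$\Z[\Mcc]$. There are only finitely many simplicial pairs with a
bounded number of vertices. So for $|E|=22$ the right hand side would
be the same in characteristic $0$ and in all characteristics beyond a
fixed bound.
\end{proof}

\section{Resolutions by Stanley-Reisner rings}

From now on $K$ is a field. Simplicial complexes on $E$ still give an
upper bound for the Betti numbers. For $b\in|\Mcc|$ we define the
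\emph{star} $\st(b)$ as the simplicial complex of all $F\subseteq E$
such that $b$ and the $a_e$, $e\in F$, form a compatible family. Its
Stanley-Reisner ring is $K[\st(b)]=S/(X^F:F\notin\st(b))$, and
$K[\st(b)](-b)$ denotes this cyclic module with its generator placed
in degree $b$.

By \eqref{face}, $\Delta_b$ is the squarefree divisor complex of $b$
in each $M_c$ containing $b$. Thus, by Corollary \ref{simplicial},
$$
\gamma_{p,b}=\dim_K\widetilde H_{p-1}(\Delta_b;K)
$$
is the $p$th Betti number of $K[M_c]$ over $S_c$ in degree $b$. Only
finitely many $\gamma_{p,b}$ are nonzero.

\begin{thm}\label{stars}
For every monoidal complex there is a finite exact sequence of
$H$-graded $S$-modules
$$
\dots\to G_1\to G_0\to K[\Mcc]\to0,\qquad
G_p=\bigoplus_{b\in|\Mcc|}K[\st(b)](-b)^{\gamma_{p,b}} .
$$
\end{thm}

\begin{proof}
First we choose the minimal $M_c$-graded resolutions $F^c$ of the
$K[M_c]$ over the $S_c$ simultaneously. More precisely, we construct
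sets $B_p$ of symbols $g$, each with a degree $b_g\in|\Mcc|$ and a
boundary $\partial g$ independent of $c$, such that $F_p^c$ has the
basis $\{g\in B_p:b_g\in M_c\}$. The set $B_0$ consists of one symbol
of degree $0$. Suppose that $B_0,\dots,B_p$ have been found, and let
$N^c\subseteq F^c_p$ be the kernel of the last map constructed. Let
$\mm_c=\mm\cap S_c$. By \eqref{face}, the vector spaces
$$
(\mm_cN^c)_b\subseteq N^c_b\subseteq(F_p^c)_b
$$
are the same for all $c$ with $b\in M_c$. For each $b$ choose
representatives of a basis of $N^c_b/(\mm_cN^c)_b$, and make them the
boundaries of new symbols of degree $b$. These symbols form $B_{p+1}$.

Now set $G_p=\bigoplus_{g\in B_p}K[\st(b_g)]\,g$. By the definition of
the stars, $(G_p)_h=0$ for $h\notin|\Mcc|$, and $(G_p)_a=(F^c_p)_a$
for $a\in M_c$. We define the maps degree by degree as those of the
$F^c$. The resulting sequence is exact in every degree. To see that
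the maps are $S$-linear, let $x$ have degree $a$. If $a$ and $a_e$ are
compatible, then $\partial(X_ex)=X_e\partial x$ holds in some $F^c$.
Otherwise both sides have a degree outside $|\Mcc|$ and vanish.
\end{proof}

For a simplicial complex $\Gamma$ on $E$ let $\Gamma_W$ be its
restriction to $W\subseteq E$. Hochster's formula \cite{Ho} says that
$\Tor_q^S(K[\Gamma],K)$ is the direct sum of the spaces
$\widetilde H^{|W|-q-1}(\Gamma_W;K)$, placed in the degrees of the
monomials $X^W$.

\begin{cor}\label{bound}
For all $h\in H$ and $i\ge0$,
$$
\beta_{i,h}\le\sum_{p+q=i}\
\sum_{\substack{b\in|\Mcc|,\ W\subseteq E\\ b+\overline W=h}}
\dim_K\widetilde H_{p-1}(\Delta_b;K)\cdot
\dim_K\widetilde H^{|W|-q-1}(\st(b)_W;K),
$$
and the alternating sums over $i$ of the two sides agree.
\end{cor}

\begin{proof}
Tensoring the resolution of Theorem \ref{stars} with the Koszul
complex gives an $H$-graded spectral sequence with
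$E^1_{pq}=\Tor^S_q(G_p,K)$ that converges to
$\Tor^S_{p+q}(K[\Mcc],K)$. Apply Hochster's formula to the summands of
$G_p$.
\end{proof}

The bound is an equality for Stanley-Reisner rings, where only $b=0$
contributes, and for affine monoid algebras, where only $W=\emptyset$
contributes. By Corollary \ref{impossible} it is not an equality in
general. It shows that Theorem \ref{main} has to be evaluated only in
the finitely many degrees $b+\overline W$ with $b$ a Betti degree of a
face.

\section{The rate of toric face rings}

For a standard graded $K$-algebra $R$, Backelin's \emph{rate}
\cite{Ba} is the least real number $\Rate R=\rho\ge1$ such that
$$
\Tor_i^R(K,K)_j=0\qquad\text{for } i\ge1,\ j>1+\rho(i-1).
$$
Thus $R$ is Koszul if and only if $\Rate R=1$. We bound the rate of
$K[\Mcc]$ by repeating the proof of Theorem \ref{stars} with minimal
models in place of minimal resolutions.

A \emph{minimal model} of $R$ is a differential graded algebra $K[Y]$
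with a quasi-isomorphism to $R$. It is a polynomial algebra on the
variables $y\in Y$ of even homological degree $|y|$ and an exterior
algebra on those of odd degree. The variables with $|y|=0$ correspond
to a basis of $R_1$. The boundaries of those with $|y|=1$ minimally
generate the defining ideal of $R$. For $n\ge1$ the boundaries of
those with $|y|=n+1$ represent a minimal system of generators of
$H_n(K[y:|y|\le n])$. Each variable $y$ contributes a nonzero element
to $\Tor^R_{|y|+1}(K,K)$ in its internal degree $\deg y$; see
\cite[7.2.6]{Av} and, for the graded statement, \cite[3.6]{ACI}.
Therefore
\begin{equation}\label{deviation}
\deg y\le1+|y|\Rate R .
\end{equation}

We also need a skew version of the bound for the rate of a monomial
algebra \cite{Ba,ERT}. The proof is the familiar one by filtrations,
as in \cite{CDR}. The \emph{length} of a monomial is the number of its
factors.

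\begin{lem}\label{skew}
Let $P$ be the quotient of a skew polynomial ring, in which distinct
variables commute up to sign, by monomials of lengths between $2$ and
$r$, where $r\ge2$. Then for $\ell\ge1$ the multidegrees occurring in
$\Tor_\ell^P(K,K)$ have length at most $1+(r-1)(\ell-1)$.
\end{lem}

\begin{proof}
A given multidegree involves finitely many variables, so we may assume
that their number is finite. Let $L$ be a proper ideal minimally
generated by monomials $m_1,\dots,m_k$ of length at most $d$, where
$d\le r-1$. We show by induction on $\ell$ that $\Tor^P_\ell(K,L)$
lives in lengths at most $d+(r-1)\ell$. This is clear for $\ell=0$.

The quotient $(m_1,\dots,m_j)/(m_1,\dots,m_{j-1})$ is $P/L_j$, shifted
by the multidegree of $m_j$. Here $L_j$ is generated by the
$m_i/\gcd(m_i,m_j)$, $i<j$, and the $n/\gcd(n,m_j)$, where $n$ runs
through the defining monomials of $P$ that are not coprime to $m_j$.
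These generators have lengths between $1$ and $r-1$. For $\ell\ge1$
the induction hypothesis shows that
$\Tor^P_\ell(K,P/L_j)\cong\Tor^P_{\ell-1}(K,L_j)$ lives in lengths at
most $(r-1)\ell$, and the claim for $L$ follows. The lemma is the case
in which $L$ is generated by all variables.
\end{proof}

The \emph{monomial part} of the defining ideal of $K[\Mcc]$ is the
Stanley-Reisner ideal $A_\Mcc$ of $\st(0)$. It is generated by the
$X^F$ for which the family $(a_e)_{e\in F}$ is not compatible.

\begin{thm}\label{rate}
Let $\Mcc$ be a standard graded monoidal complex such that $A_\Mcc$ is
generated in degrees at most $r$, where $r\ge2$. Then
$$
\max_{c\in\Sigma}\Rate K[M_c]\ \le\ \Rate K[\Mcc]\ \le\
\max\Bigl\{r-1,\ \max_{c\in\Sigma}\Rate K[M_c]\Bigr\}.
$$
\end{thm}

\begin{proof}
Set $R=K[\Mcc]$, and let $\rho$ be the right hand side. The first
inequality holds because each $K[M_c]$ is a graded algebra retract of
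$R$.

We construct a set $Y$ of variables with degrees $a_y\in|\Mcc|$ and
boundaries $\partial y$ such that $P^c=K[y:a_y\in M_c]$ is an
$M_c$-graded minimal model of $K[M_c]$ for every $c$. We start with
the $X_e$. Suppose that the variables with $|y|\le n$ have been
chosen. Let $N^c$ be the $n$th homology of the part of $P^c$ built so
far, or the defining ideal of $K[M_c]$ if $n=0$. By \eqref{face}, the
cycles of degree $a$ and the space $(N^c/\mm_cN^c)_a$ are the same for
all $c$ with $a\in M_c$. For each $a$ we choose cycles representing a
basis of this space, and make them the boundaries of new variables of
degree $a$. By \eqref{deviation},
\begin{equation}\label{variables}
\deg y\le1+\rho|y|\qquad\text{for all }y\in Y .
\end{equation}

Let $P$ be the quotient of the algebra $K[Y]$ by all monomials
$y_1\cdots y_k$ for which $a_{y_1},\dots,a_{y_k}$ are not compatible.
It is $H$-graded with $P_h=0$ for $h\notin|\Mcc|$ and $P_a=P^c_a$ for
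$a\in M_c$. So the differentials of the $P^c$ define a differential on
$P$. The Leibniz rule for elements of degrees $a$ and $b$ holds in
some $P^c$ if $a$ and $b$ are compatible, and otherwise all its terms
vanish. Thus $P$ is a differential graded algebra. The natural map
$P\to R$ is a quasi-isomorphism, since it is one in every degree.

Next we claim that the underlying algebra $P^\natural$ of $P$
satisfies the hypothesis of Lemma \ref{skew}. The squares of the odd
variables are relations of length $2$. Suppose that
$a_{y_1},\dots,a_{y_k}$ are not compatible, and write each of them as
a sum of generators $a_e$. The generators involved are not compatible.
By the assumption on $A_\Mcc$, they have a subfamily with at most $r$
members that is not compatible. By \eqref{face}, the same is then true
for the $a_{y_j}$. This proves the claim.

The reduced bar construction of $P$ is a first quadrant double
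complex. It is graded by the number $\ell$ of tensor factors and the
sum $n$ of their homological degrees. Since $P\to R$ is a
quasi-isomorphism, its total homology is $\Tor^R(K,K)$. Its homology
with respect to the bar differential alone is
$\Tor^{P^\natural}(K,K)$. Hence, if $\Tor_i^R(K,K)_j\neq0$ with
$i\ge1$, there are an $\ell\ge1$ and a multidegree $y_1\cdots y_k$
occurring in $\Tor_\ell^{P^\natural}(K,K)$ such that
$$
n=\sum_\nu|y_\nu|,\qquad i=\ell+n,\qquad j=\sum_\nu\deg y_\nu .
$$
Now \eqref{variables} and Lemma \ref{skew} yield
\[
j\le k+\rho n\le1+(r-1)(\ell-1)+\rho n\le1+\rho(i-1).\qedhere
\]
\end{proof}

The upper bound is attained by every Stanley-Reisner ring whose ideal
has its highest minimal generator in degree $r$. For $r=2$ the two
bounds coincide. In particular we obtain R\"omer's conjecture
\cite[Section 5]{Ng}, which was posed for fans, for all monoidal
complexes.

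\begin{cor}\label{koszul}
Let $\Mcc$ be a standard graded monoidal complex such that $A_\Mcc$ is
generated by quadrics. Then $K[\Mcc]$ is Koszul if and only if
$K[M_c]$ is Koszul for every $c\in\Sigma$.
\end{cor}

\begin{rem}
For Stanley-Reisner rings Corollary \ref{koszul} is Fr\"oberg's
theorem \cite{Fr}. Nguyen \cite{Ng} proved the analogous statements
for quadratic Gr\"obner bases and for the strong Koszul property in
the case of fans. He also showed by an example that the hypothesis on
$A_\Mcc$ cannot be replaced by the assumption that the whole defining
ideal of $K[\Mcc]$ is generated by quadrics.
\end{rem}

\end{document}
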